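\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\e}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Roe}{\mathrm{Roe}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A sharp distance estimate for Roe algebras]{A sharp distance estimate for Roe algebras, without bounded geometry}
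\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper metric space, not assumed to have bounded geometry. If $X$ has property A, then the distance from a locally compact operator to the Roe algebra is at most twice the infimum of those $\e$ for which it has finite $\e$-propagation. The same holds for the uniform Roe algebra. For the Roe algebra, the factor $2$ cannot be lowered on any unbounded space. Conversely, suppose that $X$ satisfies a weak sparsification condition, which follows from either property A or bounded geometry. If every locally compact quasi-local operator is in the Roe algebra, then $X$ has property A.
\end{abstract}

\maketitle

\section{Introduction}

The Roe algebra of a proper metric space $X$ is the norm closure of the locally compact operators of finite propagation on a suitable Hilbert space over $X$. Because it is defined as a closure, it can be hard to tell whether a given operator $b$ belongs to it, or how far away $b$ is. There is one evident obstruction. Let $q(b)$ be the limit, as $R\to\infty$, of the supremum of the norms of the corners $\chi_Ab\chi_{A'}$ with $d(A,A')>R$. Then $q(b)$ is a lower bound for the distance from $b$ to the Roe algebra. Operators with $q(b)=0$ are called quasi-local, and the problem of whether they can be approximated by finite propagation operators goes back to Roe (\cite[page 20]{Roe}).

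Lange and Rabinovich solved this problem for $\mathbb Z^d$ (\cite{LR}). \v Spakula and Tikuisis gave a positive answer for all proper metric spaces with straight finite decomposition complexity (\cite[Theorem 2.8]{ST}). Later work has concentrated on spaces of bounded geometry. In that setting, \v Spakula and Zhang showed that Yu's property A suffices (\cite{SZ}). Ozawa made this quantitative: under property A, a contraction $b$ is within $18\,q(b)^{1/4}$ of the uniform Roe algebra. He also showed that the answer is negative for expanders (\cite{Ozawa}). Zhang and Zhu obtained a linear estimate, with constant $30$, for operators of block-rank one (\cite{ZZ}). Most recently, Fu, Li and Zhang proved that for discrete spaces of bounded geometry, property A is also necessary for a positive answer (\cite[Theorem A]{FLZ}).

In this paper we return to arbitrary proper metric spaces. We show that under property A, the distance from $b$ to the Roe algebra is at most $2q(b)$, and that the constant $2$ is the best possible on every unbounded space. Both statements are new for spaces of bounded geometry as well. We then extend the converse of Fu, Li and Zhang, for the Roe algebra, to the spaces that we call weakly sparsifiable. This class contains all spaces of bounded geometry and all spaces with property A. For an unbounded space in this class, the best constant in the distance estimate is therefore $2$ if the space has property A, and $\infty$ otherwise. The extension cannot be obtained by applying \cite{FLZ} to a subspace: it covers a space without property A whose bounded geometry subspaces all have asymptotic dimension at most $1$. We have not been able to remove weak sparsifiability from the converse altogether; see Question \ref{q:open}.

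Here is a summary of the arguments. For the upper bound, we test $b$ against one linear functional at a time. Such a functional determines a probability measure on $X$, and property A lets us put most of this measure on a family of well separated, uniformly bounded sets. Splitting the family at random into two halves shows that, on the union of these sets, $b$ is within about $2q(b)$ of its block diagonal part. The Hahn--Banach theorem finishes the proof.

Both lower bounds come from one construction. We take a matrix whose rows, or blocks of rows, have small norm, and multiply each block by a long row of random unitaries. Since random unitaries behave like free ones, the norms of the corners increase very little. Since they are finite matrices, we can apply a trace to any finite propagation approximant of the result. This produces an approximant of the original matrix whose blocks of rows still have small norm, and such an approximant is too small to be of any use.

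\textit{Outline.} Section \ref{sec:defns} contains the definitions and the main result, Theorem \ref{thm:main}. The upper bound is proved in Section \ref{sec:upper}. Section \ref{sec:unitaries} sets out the construction with random unitaries, which gives the optimality of the constant in Section \ref{sec:sharp} and the converse in Section \ref{sec:converse}. Section \ref{sec:more} gives two examples.

\section{Definitions and the main result}
\label{sec:defns}

Throughout, $X$ is a proper metric space. We write $B_R(x)$ for the closed $R$-ball about $x$, and $N_R(A)$ for $\{x:d(x,A)\le R\}$. A family of sets is \emph{$R$-disjoint} if distinct members are at distance greater than $R$.

\begin{defn}
An \emph{$X$-module} is a Hilbert space $\cH$ with a nondegenerate $^*$-representation of $C_0(X)$, which we extend to the bounded Borel functions. It is \emph{ample} if no nonzero element of $C_0(X)$ acts as a compact operator. For $b\in\cB(\cH)$ and $R\ge0$, set
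\[ q_R(b):=\sup\{\|\chi_Ab\chi_{A'}\|: A,A'\subseteq X\text{ Borel},\ d(A,A')>R\}, \]
and set $q(b):=\lim_{R\to\infty}q_R(b)$. The operator $b$ has \emph{propagation at most $R$} if $q_R(b)=0$, and is \emph{quasi-local} if $q(b)=0$. It is \emph{locally compact} if $fb$ and $bf$ are compact for all $f\in C_0(X)$.
\end{defn}

Thus $q(b)$ is the infimum of those $\e$ for which $b$ has finite $\e$-propagation in the sense of \cite{Roe}. Apart from the notion of locality, the next definition is the setting of \cite{ST}.

\begin{defn}
A C*-subalgebra $B\subseteq\cB(\cH)$ is \emph{admissible} if $C_b(X)BC_b(X)=B$, and $\sum_je_jbe_j\in B$ whenever $b\in B$ and $(e_j)$ is an equicontinuous family of positive contractions in $C_b(X)$ with pairwise disjoint supports. In this case $\Roe(X,B)$ is the norm closure of the finite propagation elements of $B$. We call $B$ \emph{local} if it contains every $c\in\cB(\cH)$ such that $fc,cf\in B$ for all $f\in C_c(X)$.
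\end{defn}

\begin{example}
(i) $\cB(\cH)$ is admissible and local. If $X$ is uniformly discrete and $\cH=l^2(X)$, then $\Roe(X,\cB(\cH))$ is the uniform Roe algebra.

(ii) The locally compact operators form an admissible algebra $B$ (see \cite[Section 2]{ST}), which is clearly local. If $\cH$ is ample, then $\Roe(X,B)$ is the Roe algebra $C^*(X)$.
\end{example}

The geometric conditions in the main result are defined in Section \ref{sec:coarse}.

\begin{thm}
\label{thm:main}
Let $X$ be a proper metric space and let $\cH$ be an $X$-module.
\begin{enumerate}
\item Let $B\subseteq\cB(\cH)$ be admissible. Suppose either that $X$ has property A and $B$ is local, or that $X$ has straight finite decomposition complexity. Then
\[ q(b)\le\dist(b,\Roe(X,B))\le2q(b),\qquad b\in B. \]
\item If $X$ is unbounded and $\cH$ is ample, then there is a locally compact operator $b$ with $q(b)\le\frac12$ and $\dist(b,C^*(X))\ge1$.
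\item If $X$ is weakly sparsifiable but does not have property A, and $\cH$ is ample, then there is a locally compact quasi-local operator which is not in $C^*(X)$.
\end{enumerate}
\end{thm}

Property A implies weak sparsifiability (Lemma \ref{lem:A}), so we obtain a characterization of property A among all proper metric spaces.

\begin{cor}
\label{cor:main}
Let $X$ be a proper metric space with an ample module. Then $X$ has property A if and only if it is weakly sparsifiable and $C^*(X)$ contains every locally compact quasi-local operator.
\end{cor}

The implication from quasi-locality to membership of $\Roe(X,B)$ in \cite[Theorem 2.8]{ST} is the case $q(b)=0$ of Theorem \ref{thm:main} (i), under its second hypothesis. The other equivalences in that theorem need no assumption on $X$. So its descriptions of the Roe algebra and the uniform Roe algebra, as relative commutants and in terms of Higson functions, hold for every proper metric space with property A.

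For discrete spaces of bounded geometry, part (iii) is due to Fu, Li and Zhang. Their proof uses matrix discrepancy and also covers the uniform Roe algebra, whereas our proofs of (ii) and (iii) need an ample module.

\begin{question}
\label{q:open}
Can weak sparsifiability be omitted from Corollary \ref{cor:main}?
\end{question}

\subsection{Coarse geometric notions}
\label{sec:coarse}

\begin{defn}
\begin{itemize}
\item $X$ has \emph{property A} if for all $R,\e>0$ there are $S>0$ and finitely supported probability measures $(\mu_x)_{x\in X}$ on $X$, such that $\supp(\mu_x)\subseteq B_S(x)$ for all $x$, and $\|\mu_x-\mu_y\|_1\le\e$ whenever $d(x,y)\le R$.
\item $X$ has \emph{straight finite decomposition complexity} (\cite{DZ}) if for all $0<R_1<R_2<\cdots$ there are families $\X_0=\{X\},\X_1,\dots,\X_n$ of subsets of $X$, with $\X_n$ uniformly bounded, such that each $Y\in\X_{i-1}$ can be written as $Y_0\cup Y_1$, where $Y_0$ and $Y_1$ are unions of $R_i$-disjoint subfamilies of $\X_i$.
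\item A subset of $X$ is \emph{$(R,D)$-sparse} if it is the union of an $R$-disjoint family of sets of diameter at most $D$, called its \emph{pieces}.
\item $\gamma_X(R)$ is the supremum of those $\gamma\ge0$ for which there is $D$ such that every finitely supported probability measure on $X$ gives mass at least $\gamma$ to some $(R,D)$-sparse set.
\item $X$ is \emph{weakly sparsifiable} if $\gamma_X(R)>0$ for every $R>0$.
\end{itemize}
\end{defn}

This is the Higson--Roe form of property A (\cite{HR}). It follows from Yu's definition (\cite{Yu}), and is equivalent to it under bounded geometry.

The metric sparsification property of Chen, Tessera, Wang and Yu (\cite{CTWY}) asks for a positive lower bound on $\gamma_X(R)$ which is independent of $R$. Weak sparsifiability is much less demanding. It holds whenever, for each $R$, the space is a finite union of $(R,D)$-sparse sets for some $D$. In particular it holds under bounded geometry, by greedy colouring.

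We fix a maximal subset $\Lambda\subseteq X$ whose distinct points are at distance at least $1$, and a Borel map $\pi:X\to\Lambda$ with $d(x,\pi(x))\le1$ for all $x$. Since $X$ is proper, bounded subsets of $\Lambda$ are finite.

\section{Proof of (i)}
\label{sec:upper}

We begin with two sparsification lemmas. The first is known under bounded geometry (\cite{BNSWW}). To avoid that hypothesis we use property A at two scales, as Ozawa does in \cite{Ozawa}, together with the rounding procedure of Kleinberg and Tardos (\cite{KT}).

\begin{lemma}
\label{lem:A}
If $X$ has property A, then $\gamma_X(R)=1$ for all $R>0$.
\end{lemma}

\begin{proof}
Let $\delta>0$. Apply property A to $(R,1)$, obtaining $(\mu_x)$ with support radius $S$. Apply it again to $(S,\delta/4)$, obtaining $(\nu_x)$ with support radius $T$.

Let $m$ be a finitely supported probability measure. Let $F$ be a finite set containing $x$ and $\supp(\mu_x)$ for all $x\in\supp(m)$, and set $V:=\bigcup_{x\in F}\supp(\nu_x)$. Choose $(z_i,t_i)_{i\ge1}$ independently and uniformly from $V\times[0,1]$. Say that $x\in F$ \emph{accepts} $i$ if $t_i<\nu_x(z_i)$, and set $\sigma(x):=z_i$ for the least $i$ that $x$ accepts. Almost surely this defines a map $\sigma:F\to V$ with $d(x,\sigma(x))\le T$. Considering the least index accepted by at least one of $x$ and $y$, we see that
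\[ \mathbb P(\sigma(x)\ne\sigma(y))\le\frac{\sum_z|\nu_x(z)-\nu_y(z)|}{\sum_z\max\{\nu_x(z),\nu_y(z)\}}\le\|\nu_x-\nu_y\|_1. \]

For $z\in V$, set
\[ Z_z:=\{x\in\supp(m):\mu_x(\sigma^{-1}(z))>\tfrac34\}\subseteq B_{S+T}(z). \]
If $x\in Z_z$ and $y\in Z_{z'}$ with $z\ne z'$, then $\|\mu_x-\mu_y\|_1>1$, so $d(x,y)>R$. Hence $Z:=\bigcup_zZ_z$ is $(R,2S+2T)$-sparse.

For $x\in\supp(m)$, the random variable $\mu_x(\{y:\sigma(y)\ne\sigma(x)\})$ has mean at most $\delta/4$, and it is at least $\frac14$ when $x\notin Z$. So $\mathbb P(x\notin Z)\le\delta$, and some outcome has $m(Z)\ge1-\delta$.
\end{proof}

\begin{lemma}
\label{lem:sFDC}
Suppose that $X$ has straight finite decomposition complexity, and let $R,\delta>0$. There is $D$ such that every finitely additive probability measure $m$, defined on all subsets of $X$, gives mass at least $1-\delta$ to some $(R,D)$-sparse set.
\end{lemma}

\begin{proof}
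Set $w:=R+1$, $k_i:=\lceil2^i/\delta\rceil$, $t_i:=(k_1+\dots+k_i)w$ and $t_0:=0$. Take $\X_0,\dots,\X_n$ for the sequence $R_i:=R+2t_i$. We construct $R$-disjoint families $\mathcal W_i$, such that each member of $\mathcal W_i$ lies in $N_{t_i}(Y)$ for some $Y\in\X_i$, and $m(\bigcup\mathcal W_i)\ge1-\sum_{j\le i}1/k_j$. The union of $\mathcal W_n$ is then the required set.

Start with $\mathcal W_0:=\{X\}$. For $W\in\mathcal W_{i-1}$, choose $Y\in\X_{i-1}$ with $W\subseteq N_{t_{i-1}}(Y)$, decompose it as $Y_0\cup Y_1$, and set $g(x):=d(x,Y_0)-t_{i-1}$ for $x\in W$. This defines $g$ on $\bigcup\mathcal W_{i-1}$. For some $l\in\{1,\dots,k_i\}$, the set $\{(l-1)w<g\le lw\}$ has mass at most $1/k_i$; delete it. What remains of $W$ consists of
\[ W\cap\{g\le(l-1)w\}\subseteq N_{t_i}(Y_0)\quad\text{and}\quad W\cap\{g>lw\}\subseteq N_{t_i}(Y_1), \]
which are at distance at least $w$. The $t_i$-neighbourhoods of the members of $\X_i$ that make up $Y_0$ are $R$-disjoint, and likewise for $Y_1$. Splitting the two displayed sets along these neighbourhoods gives $\mathcal W_i$.
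\end{proof}

The next lemma is the classical averaging argument behind distance estimates for commutants of abelian von Neumann algebras (see \cite{Rosenoer}). It plays the role of the conditional expectation estimate in \cite[Section 4]{ST}.

\begin{lemma}
\label{lem:halves}
Let $(e_j)_{j\in J}$ be positive contractions in $C_b(X)$ with $R$-disjoint supports, and set $e:=\sum_je_j$. Then for $b\in\cB(\cH)$,
\[ \Big\|ebe-\sum_je_jbe_j\Big\|\le2q_R(b). \]
\end{lemma}

\begin{proof}
By taking strong limits, we may assume that $J$ is finite. Let $I$ be a uniformly random subset of $J$, and set $f:=\sum_{j\in I}e_j$ and $f':=e-f$. The supports of $f$ and $f'$ are $R$-disjoint, so
\[ \|fbf'+f'bf\|=\max\{\|fbf'\|,\|f'bf\|\}\le q_R(b). \]
The mean of $fbf'+f'bf$ is $\frac12\sum_{i\ne j}e_ibe_j$, and the lemma follows.
\end{proof}

We now combine these lemmas by duality. A Hahn--Banach argument is also used in \cite{FLZ}, for strongly quasi-local operators.

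\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
If $c$ has propagation at most $R$, then $q(b)\le q_R(b)\le\|b-c\|$. This gives the first inequality.

For the second, fix $R>0$ and $\delta\in(0,1)$, and set
\[ r:=2q_R(b)+2\sqrt\delta\,\|b\|. \]
It suffices to show that $\dist(b,\Roe(X,B))\le r$.

Suppose first that $X$ has property A and $B$ is local. A countably additive probability measure on $\Lambda$ has all but $\delta/2$ of its mass on a finite set. So by Lemma \ref{lem:A}, there is $D$ such that every such measure gives mass at least $1-\delta$ to some $(R+4,D)$-sparse subset of $\Lambda$.

For an $(R+4,D)$-sparse set $Z\subseteq\Lambda$ with pieces $(Z_j)$, define
\[ e_j(x):=\max\{0,\min\{1,2-d(x,Z_j)\}\},\qquad b_Z:=\sum_je_jbe_j. \]
The functions $e_j$ are $1$-Lipschitz, and their supports are $R$-disjoint and of diameter at most $D+4$. Thus $b_Z$ lies in $B$ and has propagation at most $D+4$. Also, $e:=\sum_je_j$ equals $1$ on $\pi^{-1}(Z)$.

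We claim that for each normal functional $\psi$ of norm one on $\cB(\cH)$, there is such a set $Z$ with
\begin{equation}
\label{eq:claim}
|\psi(b-b_Z)|\le r.
\end{equation}
Write $\psi=\langle\rho(\cdot)\xi,\eta\rangle$, with $\rho$ a normal unital representation and $\xi,\eta$ unit vectors. Define a probability measure on $\Lambda$ by
\[ m(A):=\tfrac12\|\rho(\chi_{\pi^{-1}(A)})\xi\|^2+\tfrac12\|\rho(\chi_{\pi^{-1}(A)})\eta\|^2, \]
and choose $Z$ with $m(Z)\ge1-\delta$. Then $\|\rho(1-e)\xi\|^2+\|\rho(1-e)\eta\|^2\le2\delta$. Since $b-ebe=(1-e)b+eb(1-e)$, we get $|\psi(b-ebe)|\le2\sqrt\delta\,\|b\|$. Together with Lemma \ref{lem:halves}, this proves \eqref{eq:claim}.

Let $\Omega$ be the weak$^*$-closed convex hull of all the operators $b_Z$. By \eqref{eq:claim}, no normal functional strictly separates $\Omega$ from the weak$^*$-compact ball of radius $r$ about $b$. Hence there is $c\in\Omega$ with $\|b-c\|\le r$. It has propagation at most $D+4$, as this condition is convex and weak$^*$-closed.

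Let $f\in C_c(X)$. The operator $fb_Z$ depends only on the pieces of $Z$ within distance $2$ of $\supp(f)$, and these lie in a fixed finite subset of $\Lambda$. So $fb_Z$ takes only finitely many values, all in $B$, and $fc$ is in their convex hull. Thus $fc\in B$, and likewise $cf\in B$. Since $B$ is local, $c\in\Roe(X,B)$, as required.

Now suppose that $X$ has straight finite decomposition complexity. Take $D$ from Lemma \ref{lem:sFDC}, applied to $R+4$ and $\delta$. The proof of \eqref{eq:claim} then applies to every functional of norm one: the representation $\rho$ need not be normal, but $m$ is still finitely additive. By the Hahn--Banach theorem for the norm topology, the distance from $b$ to the convex hull of the operators $b_Z$ is at most $r$. This convex hull lies in $\Roe(X,B)$.
\end{proof}

\section{Random unitaries}
\label{sec:unitaries}

We use the following theorem of Haagerup and Thorbj\o rnsen, which they prove with random matrices.

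\begin{thm}[{\cite[Theorem 8.2]{HT}}]
\label{thm:HT}
Let $G$ be a free group of finite rank, with left regular representation $\lambda$. There are finite dimensional unitary representations $\rho_n$ of $G$ such that $\lim_n\|\rho_n(x)\|=\|\lambda(x)\|$ for all $x\in\mathbb C[G]$.
\end{thm}

Let $(g_i)$ be the free generators of $G$. It follows that for square matrices $(\alpha_i)$ of a common size,
\begin{equation}
\label{eq:rowcol}
\limsup_n\Big\|\sum_i\alpha_i\otimes\rho_n(g_i)\Big\|\le\Big\|\sum_i\alpha_i^*\alpha_i\Big\|^{1/2}+\Big\|\sum_i\alpha_i\alpha_i^*\Big\|^{1/2}.
\end{equation}
Indeed, $(\rho_n)$ embeds $C^*_r(G)$ in the quotient of a product of matrix algebras by their direct sum. This embedding is completely isometric, so the left side equals $\|\sum_i\alpha_i\otimes\lambda(g_i)\|$. The bound for this norm is due to Haagerup and Pisier (\cite{HP}), and we recall the reason. Let $p_i^{\pm}$ be the projection of $l^2(G)$ onto the span of the reduced words beginning with $g_i^{\pm1}$. These projections are mutually orthogonal, and $\lambda(g_i)=p_i^+\lambda(g_i)+\lambda(g_i)p_i^-$. The two resulting sums are bounded by the two terms on the right of \eqref{eq:rowcol}.

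The next proposition plays \eqref{eq:rowcol} off against the trace on a matrix algebra. This contrast is familiar in operator space theory (see \cite{JP}), and operator space methods were brought to the present problem by Ozawa (\cite{Ozawa}).

\begin{prop}
\label{prop:twist}
Let $F$ be a finite metric space with a partition $\cC$, and let $b\in\cB(l^2(F))$. Let $\beta>\max_{C\in\cC}\|\chi_Cb\|$ and $M\in\mathbb N$. Then there are a finite dimensional Hilbert space $E$ and $a\in\cB(l^2(F)\otimes E)$ with the following properties.
\begin{enumerate}
\item $\|\chi_Aa\chi_{A'}\|\le\|\chi_Ab\chi_{A'}\|+\beta\sqrt M$ for all $A,A'\subseteq F$.
\item Suppose that every ball of radius $S$ in $F$ meets at most $k$ members of $\cC$. Then every $c\in\cB(l^2(F)\otimes E)$ of propagation at most $S$ satisfies
\[ \|a-c\|\ge\|b\|-\sqrt{k/M}\,\|c\|. \]
\end{enumerate}
\end{prop}

\begin{proof}
Given unitaries $U_{C,i}$ on $\mathbb C^d$, for $C\in\cC$ and $i=1,\dots,M$, set $E:=\mathbb C^M\otimes\mathbb C^d$ and
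\[ u_C:=\sum_{i=1}^Me_{1i}\otimes U_{C,i},\qquad u:=\sum_{C\in\cC}\chi_C\otimes u_C,\qquad a:=u(b\otimes1), \]
where the $e_{ij}$ are matrix units. For $A,A'\subseteq F$, write $b':=\chi_Ab\chi_{A'}$. Then $\chi_Aa\chi_{A'}=\sum_{C,i}\alpha_{C,i}\otimes U_{C,i}$, where $\alpha_{C,i}:=\chi_Cb'\otimes e_{1i}$. We have
\[ \sum_{C,i}\alpha_{C,i}^*\alpha_{C,i}=(b')^*b'\otimes1,\qquad
\sum_{C,i}\alpha_{C,i}\alpha_{C,i}^*=M\sum_C\chi_Cb'(b')^*\chi_C\otimes e_{11}. \]
The first sum has norm $\|b'\|^2$, and the second has norm strictly less than $M\beta^2$. There are only finitely many pairs $A,A'$, so by \eqref{eq:rowcol} we can choose $d$ and the unitaries so that (i) holds.

For (ii), let $\tau$ be the tracial state on $\cB(E)$. Since $u_Cu_C^*=Me_{11}\otimes1$,
\[ \tau(u_C^*u_C)=1\quad\text{and}\quad\tau(|u_C|)=M^{-1/2}. \]
Define $\Psi:\cB(l^2(F)\otimes E)\to\cB(l^2(F))$ by
\[ \Psi(c):=(\id\otimes\tau)(u^*c). \]
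As $(\id\otimes\tau)(u^*u)=1$, we have $\Psi(a)=b$, and $\Psi$ is contractive by the Cauchy--Schwarz inequality for the unital completely positive map $\id\otimes\tau$. As $u$ commutes with $l^\infty(F)\otimes1$, the map $\Psi$ is an $l^\infty(F)$-bimodule map, so it does not increase propagation. Finally, $\chi_C\Psi(c)=\chi_C(\id\otimes\tau(u_C^*\,\cdot))(c)$, and the functional $\tau(u_C^*\,\cdot)$ has norm $M^{-1/2}$. Therefore
\[ \|\chi_C\Psi(c)\|\le M^{-1/2}\|c\|,\qquad C\in\cC. \]

Now let $c$ have propagation at most $S$. Each point of $F$ lies in $N_S(C)$ for at most $k$ sets $C\in\cC$. So for $v\in l^2(F)$,
\[ \|\Psi(c)v\|^2=\sum_C\|\chi_C\Psi(c)\chi_{N_S(C)}v\|^2\le\frac kM\|c\|^2\|v\|^2. \]
Hence $\|a-c\|\ge\|b-\Psi(c)\|\ge\|b\|-\sqrt{k/M}\,\|c\|$.
\end{proof}

We record how to assemble a sequence of such operators into one operator on $\cH$.

\begin{lemma}
\label{lem:assemble}
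Let $\cH$ be an ample $X$-module. Let $F_n\subseteq\Lambda$ be pairwise disjoint finite sets, let $E_n$ be finite dimensional Hilbert spaces, and let $a_n\in\cB(l^2(F_n)\otimes E_n)$ be uniformly bounded. Let $\delta_n$ be the distance from $a_n$ to the operators of propagation at most $n$. Then there is a locally compact $b\in\cB(\cH)$ with
\[ q(b)\le\lim_{r\to\infty}\limsup_{n\to\infty}q_r(a_n)\quad\text{and}\quad\dist(b,C^*(X))\ge\limsup_{n\to\infty}\delta_n. \]
\end{lemma}

\begin{proof}
The open balls $O_x$ of radius $\frac12$ about the points $x\in\Lambda$ are disjoint, and each $\chi_{O_x}\cH$ is infinite dimensional. Choose isometries $V_n:l^2(F_n)\otimes E_n\to\cH$ which map $l^2(\{x\})\otimes E_n$ into $\chi_{O_x}\cH$ for each $x\in F_n$. Set $b:=\sum_nV_na_nV_n^*$. This is locally compact, because a bounded set meets only finitely many $O_x$.

The summands of $b$ are supported on disjoint subsets of $X$, so $q_{r+1}(b)\le\sup_nq_r(a_n)$. Since $q_r(a_n)$ is nonincreasing in $r$ and vanishes for $r\ge\diam(F_n)$, the first inequality follows.

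If $c\in\cB(\cH)$ has propagation at most $S$, then $V_n^*cV_n$ has propagation at most $S+1$. So for $n\ge S+1$ we have $\|b-c\|\ge\|a_n-V_n^*cV_n\|\ge\delta_n$, which gives the second inequality.
\end{proof}

\section{Proof of (ii)}
\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Since $X$ is unbounded, there are pairwise disjoint sets $F_n\subseteq\Lambda$, where $F_n$ consists of $n^2$ points at mutual distances greater than $n$. Let $p_n$ be the projection of $l^2(F_n)$ onto the constant functions. Each row of $p_n$ has norm $1/n$, and for disjoint $A,A'\subseteq F_n$,
\[ \|\chi_Ap_n\chi_{A'}\|=\frac{\sqrt{|A|\,|A'|}}{n^2}\le\frac12. \]
Apply Proposition \ref{prop:twist} to $p_n$, with the partition into singletons, $\beta=2/n$ and $M=n$. The resulting operator $a_n$ satisfies $\|a_n\|\le3$, and $q_r(a_n)\le\frac12+2/\sqrt n$ for all $r\ge0$.

Suppose that $c$ has propagation at most $n$ and $\|a_n-c\|\le1$. Then $\|c\|\le4$, so Proposition \ref{prop:twist} (ii) with $k=1$ gives $\|a_n-c\|\ge1-4/\sqrt n$. Thus $\delta_n\ge1-4/\sqrt n$, and Lemma \ref{lem:assemble} completes the proof.
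\end{proof}

\section{Proof of (iii)}
\label{sec:converse}

We first give a criterion which applies to any proper metric space.

\begin{prop}
\label{prop:criterion}
Let $\cH$ be an ample $X$-module, and let $\omega:[0,\infty)\to[0,\infty)$ tend to $0$ at infinity. Suppose that for every $n\in\mathbb N$ and every bounded $W\subseteq X$, there are a finite set $F\subseteq\Lambda\setminus W$, a partition $\cC$ of $F$, a contraction $b\in\cB(l^2(F))$ and $k\in\mathbb N$, such that:
\begin{enumerate}
\item $\|b\|\ge\frac34$, and $q_r(b)\le\omega(r)$ for all $r$;
\item every ball of radius $n$ in $F$ meets at most $k$ members of $\cC$;
\item $\|\chi_Cb\|<1/(n\sqrt k)$ for all $C\in\cC$.
\end{enumerate}
Then some locally compact quasi-local operator on $\cH$ is not in $C^*(X)$.
\end{prop}

\begin{proof}
For $n\ge16$, recursively choose such data on pairwise disjoint sets $F_n$. Apply Proposition \ref{prop:twist} with $\beta=1/(n\sqrt k)$ and $M=16k$. This gives $a_n$ with $\|a_n\|\le1+\frac4n\le\frac54$ and $q_r(a_n)\le\omega(r)+\frac4n$.

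If $c$ had propagation at most $n$ and $\|a_n-c\|<\frac14$, then $\|c\|\le\frac32$, and Proposition \ref{prop:twist} (ii) would give $\|a_n-c\|\ge\frac34-\frac38>\frac14$. Hence $\delta_n\ge\frac14$. Lemma \ref{lem:assemble} now provides a locally compact quasi-local operator at distance at least $\frac14$ from $C^*(X)$.
\end{proof}

Next we show that the failure of property A produces a local spectral gap. Under bounded geometry this is due to Sako and to Roe and Willett (\cite{Sako,RW}). Weights on the vertices and edges remove the dependence on the sizes of balls. The use of duality is similar to that in \cite{Elek}.

\begin{lemma}
\label{lem:gap}
Suppose that $X$ does not have property A. Then there are $R>0$ and $\theta\in(0,1)$ with the following property. For every $D>0$ there are a finite set $F\subseteq\Lambda$ and a positive operator $h$ on $l^2(F)$, of norm $1$ and propagation at most $R$, such that $\|h\chi_A\|\le\theta$ whenever $A\subseteq F$ has diameter at most $D$.
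\end{lemma}

\begin{proof}
By an \emph{$R$-weighting} of a finite set $F\subseteq\Lambda$, we mean a symmetric function $w:F\times F\to[0,\infty)$ which vanishes when $d(x,y)>R$, together with a function $m$ on $F$ such that $m(x)\ge\sum_yw(x,y)$. We regard both as measures. We claim that there are $R>0$ and $\e\in(0,1)$ such that, for every $D$, some nonempty $F$ has an $R$-weighting with
\begin{equation}
\label{eq:iso}
w(A\times(F\setminus A))>\e\,m(A)\quad\text{whenever }\emptyset\ne A\subseteq F,\ \diam(A)\le D.
\end{equation}

Suppose not. Given $R$ and $\e$, take $D$ for which \eqref{eq:iso} always fails. Let $F\subseteq\Lambda$ be finite, let $w$ be a symmetric probability measure on the pairs in $F$ at distance at most $R$, and let $m$ be its marginal. Restricting $w$ and $m$ gives an $R$-weighting of every subset of $F$. So we can successively remove sets $A_1,A_2,\dots$ of diameter at most $D$, until $F$ is exhausted, with
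\[ w\Big(A_i\times\bigcup_{j>i}A_j\Big)\le\e\,m(A_i). \]
The pairs separated by this partition have total weight at most $2\e$.

By the minimax theorem, there is a random partition of $F$ into sets of diameter at most $D$ which separates each pair at distance at most $R$ with probability at most $2\e$. Mark a point in each member of each partition, and let $\mu_x$ be the distribution of the marked point of the member containing $x$. Then $\mu_x$ is supported in $B_D(x)\cap\Lambda$, and $\|\mu_x-\mu_y\|_1\le4\e$ when $d(x,y)\le R$. Let $F$ increase to $\Lambda$. Since balls in $\Lambda$ are finite, a pointwise convergent subsequence gives such measures for all $x\in\Lambda$. As $R$ and $\e$ were arbitrary, the measures $\mu_{\pi(x)}$ show that $X$ has property A. This contradiction proves the claim.

Now take a weighting which satisfies \eqref{eq:iso}. Applying \eqref{eq:iso} to singletons shows that $m>0$. Define $\Delta$ on $l^2(F,m)$ by
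\[ \langle\Delta f,f\rangle=\frac12\sum_{x,y}w(x,y)|f(x)-f(y)|^2. \]
Then $0\le\Delta\le2$, and $\Delta$ has propagation at most $R$ and vanishes on constants. Suppose that the support of $f$ has diameter at most $D$. Integrating \eqref{eq:iso} over the level sets $\{|f|^2>t\}$, and then using the Cauchy--Schwarz inequality, we get
\[ \e\|f\|^2\le\frac12\sum_{x,y}w(x,y)\big||f(x)|^2-|f(y)|^2\big|\le\sqrt2\,\|f\|\,\langle\Delta f,f\rangle^{1/2}. \]
So $h:=1-\Delta/2$ is positive of norm $1$, and for such $f$,
\[ \|hf\|^2\le\langle hf,f\rangle\le(1-\e^2/4)\|f\|^2. \]
Set $\theta:=(1-\e^2/4)^{1/2}$, and identify $l^2(F,m)$ with $l^2(F)$ by $f\mapsto\sqrt m f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Take $R$ and $\theta$ from Lemma \ref{lem:gap}. As in the construction of ghost operators in \cite{RW}, fix a continuous function $\phi:[0,1]\to[0,1]$ which vanishes on $[0,\sqrt\theta]$ and has $\phi(1)=1$. Let $\omega(r)$ be the distance in $C([0,1])$ from $\phi$ to the polynomials of degree at most $r/R$. Then $\omega(r)\to0$. We verify the hypothesis of Proposition \ref{prop:criterion}, so let $n$ and $W$ be given.

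By weak sparsifiability, there are $\gamma\in(0,1)$ and $D_0\ge\diam(W)$ such that every finitely supported probability measure gives mass at least $\gamma$ to some $(2n,D_0)$-sparse set. Choose $k$, and then $l$, in $\mathbb N$ so that
\[ (1-\gamma)^k\le\frac18\quad\text{and}\quad\theta^{l/2}<\min\Big\{\frac13,\frac1{n\sqrt k}\Big\}. \]
Let $F_0$ and $h$ be given by Lemma \ref{lem:gap} for $D:=D_0+2lR$.

Let $C\subseteq F_0$ have diameter at most $D_0$. For $j\le l$, vectors in the range of $h^j\chi_C$ are supported in $N_{jR}(C)$, which has diameter at most $D$. Hence $\|h^l\chi_C\|\le\theta^l$. Since $\phi(h)^2\le\theta^{-l}h^{2l}$, it follows that
\begin{equation}
\label{eq:small}
\|\chi_C\phi(h)\|\le\theta^{l/2}.
\end{equation}

Let $\xi$ be a unit vector with $h\xi=\xi$, and consider the probability measure $m:=|\xi|^2$ on $F_0$. Apply the choice of $\gamma$ repeatedly, each time to the normalized restriction of $m$ to the set not yet covered. This gives disjoint $(2n,D_0)$-sparse sets $Z^1,\dots,Z^k\subseteq F_0$, possibly empty, whose union has mass at least $\frac78$. Since $\phi(h)\xi=\xi$, \eqref{eq:small} gives $m(W\cap F_0)\le\frac19$. So the set
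\[ F:=(Z^1\cup\dots\cup Z^k)\setminus W \]
has $m(F)\ge\frac34$. Let $\cC$ consist of the nonempty intersections of $F$ with the pieces of the sets $Z^i$, and set $b:=\chi_F\phi(h)\chi_F$.

The operator $\phi(h)$ dominates the projection onto $\mathbb C\xi$, so $\|b\|\ge m(F)\ge\frac34$. A polynomial in $h$ of degree at most $r/R$ has propagation at most $r$, so $q_r(b)\le\omega(r)$. A ball of radius $n$ meets at most one piece of each $Z^i$, and hence at most $k$ members of $\cC$. Finally, \eqref{eq:small} gives $\|\chi_Cb\|<1/(n\sqrt k)$ for $C\in\cC$. Thus Proposition \ref{prop:criterion} applies.
\end{proof}

\section{More about weak sparsifiability}
\label{sec:more}

The following space is covered by Theorem \ref{thm:main} (iii), although none of its bounded geometry subspaces detects the failure of property A.

\begin{prop}
There is a uniformly discrete proper metric space $X$ which is weakly sparsifiable and does not have property A, such that every subspace of $X$ with bounded geometry has asymptotic dimension at most $1$.
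\end{prop}

\begin{proof}
The free group on two generators is residually finite. So there is a tower of coverings $\cdots\to G_2\to G_1$ of finite $4$-regular Cayley graphs, in which $G_j$ has girth greater than $2j+2$ and $G_{j+1}$ has girth greater than $j|G_j|$. Let $X_n$ be the vertex set of $G_{2n}$. Give it the path metric $d$ in which edges have length $1$, and a jump between points with the same image in $G_{2n-r}$ has length $r$, for $r=1,\dots,n$. Let $X$ be the disjoint union of the $X_n$, metrized so that $d(X_n,X_{n'})>n+n'$ for $n\ne n'$.

For an integer $1\le R\le n$, the covering map $p:X_n\to G_{2n-R}$ satisfies
\begin{equation}
\label{eq:tower}
\begin{gathered}
d(x,y)\le R\ \Longrightarrow\ d_G(p(x),p(y))\le R,\\
d(x,y)\le d_G(p(x),p(y))+R,
\end{gathered}
\end{equation}
where $d_G$ is the graph metric. When covering $X$ by sparse sets at a fixed scale, we may ignore finitely many $X_n$, since a sufficiently long initial union can be used as a single piece.

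Colour $G_{2n-R}$ with $5^R$ colours, so that distinct vertices of the same colour are more than $R$ apart. By \eqref{eq:tower}, the preimage of each colour class is $(R,R)$-sparse. Hence $\gamma_X(R)\ge5^{-R}$, and $X$ is weakly sparsifiable.

Let $Z\subseteq X_n$ be $(2,n)$-sparse, and let $A$ be one of its pieces. By \eqref{eq:tower}, $A$ maps into a ball of radius $n$ in $G_n$, and this ball spans a tree. So $A$ spans a forest in $G_{2n}$. At least $2|A|$ edges therefore leave $A$, and $A$ has at least $|A|/2$ neighbours outside itself. These sets of neighbours are disjoint from $Z$ and from one another, so $|Z|\le\frac23|X_n|$. Thus $\gamma_X(2)\le\frac23$, and by Lemma \ref{lem:A}, $X$ does not have property A.

Finally, let $Y\subseteq X$ have bounded geometry. Fix an integer $R\ge1$, and let $K$ bound the cardinalities of the $(R+1)$-balls in $Y$. Let $n>R$ and $j:=2n-R-1$. The fibres of $X_n\to G_j$ have diameter at most $R+1$, so $|Y\cap X_n|\le K|G_j|$. The $R$-neighbourhood of $p(Y\cap X_n)$ in $G_{j+1}$ thus has at most $5^RK|G_j|$ vertices. For large $n$ this is less than the girth, so the neighbourhood spans a forest. Points of $p(Y\cap X_n)$ within distance $R$ in $G_{j+1}$ are within distance $R$ in this forest. Every forest is a union of two $(R,D)$-sparse sets, with $D$ depending only on $R$. By \eqref{eq:tower}, $Y\cap X_n$ is then a union of two $(R,D+R)$-sparse sets. Hence $Y$ has asymptotic dimension at most $1$.
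\end{proof}

Proposition \ref{prop:criterion} does not assume weak sparsifiability, and it gives some evidence for a positive answer to Question \ref{q:open}.

\begin{example}
Let $X$ be a coarse disjoint union of finite connected regular graphs $X_j$, with no bound on their degrees. Suppose that, for some $\theta<1$, each normalized adjacency operator $P_j$ has norm at most $\theta$ on the orthogonal complement of the constants. Suppose also that $\max_{x\in X_j}|B_S(x)|/|X_j|\to0$ for each $S$.

The projection $b_j$ onto the constants in $l^2(X_j)$ satisfies $\|b_j-P_j^l\|\le\theta^l$, so $q_r(b_j)\le\theta^{\lfloor r\rfloor}$. Its rows have norm $|X_j|^{-1/2}$. Proposition \ref{prop:criterion} therefore applies, with the partition of $X_j$ into singletons and $j$ large. So $C^*(X)$ omits a locally compact quasi-local operator. For bounded degrees, this is due to Ozawa (\cite{Ozawa}).
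\end{example}

\end{document}
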